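\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tc}{\precsim_{\mathtt{TC}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cZ}{\mathcal{Z}}
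\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sh}{\widehat{\mathbb{S}}}
\newcommand{\Th}{\widehat{\mathbb{T}}}
\newcommand{\Gh}{\widehat{\mathbb{G}}}
\newcommand{\ft}{f^{(\vartheta)}}
\newcommand{\fh}{\widehat f^{(\vartheta)}}
\newcommand{\rSA}{\mathtt{r_{SA}}}

\title{Optimal strong approximation for local polynomial\\ conditional density estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal rate of Gaussian strong approximation for the boundary adaptive conditional density estimator of Cattaneo, Chandak, Jansson and Ma. With $d$ covariates, bandwidth $h$ and effective sample size $N=nh^{1+d}$, their rate is $N^{-1/(2+2d)}\sqrt{\log n}$, apart from smoothing bias. The best coupling available since then has order $N^{-1/(1+d)}\sqrt{\log n}$ when $d\ge2$. Under their assumptions, we obtain $N^{-1/2}\log n$ in every dimension. We also prove that, for every admissible distribution and kernel, no Gaussian process attains a faster rate with the same polynomial tail control. The upper bound extends to the Studentized process and to its feasible Gaussian approximation, which sharpens coverage error bounds for confidence bands. The main tool is a dimension-free coupling for sums of bounded vectors in a Hilbert space. It also gives a strong approximation of the multivariate empirical distribution function at the rate $n^{-1/2}$, up to logarithms, in all dimensions.
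\end{abstract}

\section{Introduction}

Let $Z_i=(y_i,\bx_i)$, $1\le i\le n$, be i.i.d.\ with values in $\cZ=[0,1]^{1+d}$, where $d\ge1$. Write $F(y|\bx)$ for the conditional distribution function of $y_i$ given $\bx_i=\bx$, and $\ft(y|\bx)=\partial_y^{1+\vartheta}F(y|\bx)$ for the conditional density ($\vartheta=0$) and its derivatives. Cattaneo, Chandak, Jansson and Ma \cite{CCJM}, henceforth CCJM, estimate $\ft$ by two nested local polynomial regressions. The first, of order $q$ in $\bx$, estimates $F$. The second, of order $p=q+1+\vartheta$ in $y$, differentiates that estimate.

To write the estimator, let $\bp(y)=(y^k/k!)_{0\le k\le p}$ and $\bq(\bx)=(\bx^{\mathbf m}/\mathbf m!)_{|\mathbf m|\le q}$. For a kernel $K$, put $\bP(y)=\bp(y)K(y)$ and $\bQ(\bx)=\bq(\bx)\prod_kK(x_k)$. For a bandwidth $h$, put $N=nh^{1+d}$ and
\[
\widehat\bS_y=\frac1{nh}\sum_{j=1}^n\bp\Big(\frac{y_j-y}h\Big)\bP\Big(\frac{y_j-y}h\Big)^\top,\qquad
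\widehat\bS_\bx=\frac1{nh^d}\sum_{i=1}^n\bq\Big(\frac{\bx_i-\bx}h\Big)\bQ\Big(\frac{\bx_i-\bx}h\Big)^\top .
\]
With $\be_k$ the unit vector selecting the monomial of degree $k$, the estimator is
\begin{gather*}
\fh(y|\bx)=\frac1{Nh^\vartheta}\sum_{i=1}^n\widehat\psi_y(y_i)\,\widehat w_\bx(\bx_i),\\
\widehat\psi_y(a)=\be_{1+\vartheta}^\top\widehat\bS_y^{-1}\frac1{nh}\sum_{j=1}^n\bP\Big(\frac{y_j-y}h\Big)\one(a\le y_j),\qquad
\widehat w_\bx(\bb)=\be_0^\top\widehat\bS_\bx^{-1}\bQ\Big(\frac{\bb-\bx}h\Big).
\end{gather*}

Uniform inference with this estimator rests on Theorem 2 of CCJM. That theorem couples the standardized estimation error with a Gaussian process, uniformly on $\cZ$ and outside events of arbitrarily small polynomial probability, at the rate
\[
\sqrt{Nh^{2p}}+N^{-1/(2+2d)}\sqrt{\log n}.
\]
The first term is smoothing bias. The second is the coupling error, and it deteriorates quickly with $d$.

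We present two main results. First, under the same assumptions, the second term can be replaced by
\[
\frac{\log n}{\sqrt N}
\]
for every $d$ (Theorem \ref{thm:upper}). Second, this rate is exact, including the logarithm (Theorem \ref{thm:lower}). The lower bound holds for each distribution and kernel satisfying the assumptions, and against Gaussian processes with any mean and covariance. We then show that Studentizing and estimating the correlation function cost nothing in the rate (Theorem \ref{thm:feasible}).

The upper bound has two ingredients. The equivalent kernel of the estimator is an inner product of two bounded vectors in a Hilbert space, one depending on the observation and the other on the evaluation point (Lemma \ref{lem:factor}). And a sum of $n$ independent bounded vectors in a Hilbert space can be coupled with a Gaussian vector so that polynomially many linear functionals of the difference are all $O(\log n)$ (Theorem \ref{thm:coupling}). Section \ref{sec:app} applies the results to confidence bands and to the multivariate empirical distribution function. All proofs are in the Appendix.

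\subsection{Related literature}

CCJM use the coupling of Rio \cite{Rio}, which extends the Hungarian construction \cite{KMT,Massart}. The closest later work is by Cattaneo and Yu \cite{CY}, who improve Rio's bound for Lipschitz classes when the law of the data is a diffeomorphic image of the uniform law. For kernel processes in $1+d$ variables their rate is $N^{-1/(1+d)}\sqrt{\log n}+N^{-1/2}\log n$. This agrees with ours when $d=1$ and is slower by a power of $N$ when $d\ge2$. They point out that their Haar-based method does not reach the univariate rate in three or more variables, and they leave optimality open. Yurinskii-type couplings, including the higher-order versions in \cite{CMU}, apply more widely but also lose a power of the sample size.

Rates near $n^{-1/2}$ for probabilities of high-dimensional rectangles, with no restriction on the covariance, were recently obtained by Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK} and by Lopes and Masini \cite{LM}; the latter also treat the multiplier bootstrap. These results approximate the law of a supremum, but do not couple the processes. For the discretized linear part of the estimator, the envelope bound in \cite[Theorem 1]{CCKK} has order $N^{-1/2}\log^{3/2}(n)\sqrt{\log(N/\log n)}$. Our bound for the supremum does not have the last factor.

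Our coupling builds on the martingale embedding method of Eldan, Mikulincer and Zhai \cite{EMZ}. From them we take the ideas of embedding each summand in a continuous martingale, comparing the summed quadratic variation with its mean, and using a trivial bound where the variance is small. Their Wasserstein bound is in Euclidean norm and grows with the dimension. What we add is control of each direction separately, with exponential tails and no dependence on dimension. Coordinatewise Wasserstein bounds under a single coupling appear in \cite{Ruan}. Measuring a function class by a Hilbert space factorization is an idea from discrepancy theory \cite{MNT}.

\subsection{Notation and assumptions}

We write $z=(y,\bx)$ for an evaluation point, and $\sup_z$ for the supremum over $\cZ$. The marginal law of $y_i$ is $F_y$. Euclidean and Hilbert norms are denoted by $|\cdot|$, and $\preceq$ is the positive semidefinite order. Constants $c,C,c_1,\dots$ do not depend on $n$, $h$ or $z$, and $a_n\precsim b_n$ means $a_n\le Cb_n$ for large $n$. As in CCJM, $a_n\tc b_n$ means that for every $c_1>0$ there is a $c_2$ with $\Prob[a_n>c_2b_n]=O(n^{-c_1})$. Statistics may be defined arbitrarily when a denominator or a design matrix is singular. The integers $d\ge1$, $\vartheta\ge0$ and $p\ge1+\vartheta$ are fixed.

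\begin{assumption}[Distribution]\label{as:dgp}
The law of $Z_i$ has a continuous, strictly positive density on $\cZ$. The derivatives $f^{(p)}(y|\bx)$ and $\partial_\bx^{\boldsymbol\nu}\ft(y|\bx)$, $|\boldsymbol\nu|=p-\vartheta$, exist and are continuous on $\cZ$.
\end{assumption}

\begin{assumption}[Kernel]\label{as:K}
The kernel $K$ is a probability density that is even, is Lipschitz on $\R$, and vanishes outside $[-1,1]$.
\end{assumption}

\begin{assumption}[Bandwidth]\label{as:h}
$N/\log n\to\infty$ and $Nh^{2p}=O(\log n)$.
\end{assumption}

The first two assumptions are those of CCJM. The third is weaker than theirs, which requires $Nh^{2p}\to0$. It implies $h\to0$, and it admits both $h\asymp n^{-1/(1+d+2p)}$ and $h\asymp(\log n/n)^{1/(1+d+2p)}$, the optimal orders for mean square and uniform loss.

\section{Main results}

\subsection{Stochastic linearization}

Let $\bS_y=\E\widehat\bS_y$ and $\bS_\bx=\E\widehat\bS_\bx$. Define
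\begin{gather*}
\psi_y(a)=\be_{1+\vartheta}^\top\bS_y^{-1}\int\frac1h\bP\Big(\frac{u-y}h\Big)\one(a\le u)\dd F_y(u),\qquad
w_\bx(\bb)=\be_0^\top\bS_\bx^{-1}\bQ\Big(\frac{\bb-\bx}h\Big),\\
\lambda_y(\bb)=\int_0^1\psi_y(a)f(a|\bb)\dd a,\qquad
\phi_z(a,\bb)=\big(\psi_y(a)-\lambda_y(\bb)\big)w_\bx(\bb).
\end{gather*}
The equivalent kernel of CCJM is $h^{-1-d-\vartheta}\phi_z$. The centered linear term, its variance and the deterministic bias are
\[
W(z)=\sum_{i=1}^n\phi_z(Z_i),\qquad \sigma^2(z)=\Var W(z),\qquad
\beta(z)=n\E[\psi_y(y_i)w_\bx(\bx_i)]-Nh^\vartheta\ft(y|\bx).
\]

\begin{lemma}[Stochastic linearization]\label{lem:lin}
Under Assumptions \ref{as:dgp}--\ref{as:h}, $\sigma^2(z)\asymp N$ and $|\beta(z)|\precsim Nh^p$ uniformly in $z$, and
\[
\sup_z\Big|Nh^\vartheta\big(\fh(y|\bx)-\ft(y|\bx)\big)-\beta(z)-W(z)\Big|\tc\sqrt h\,\log n .
\]
\end{lemma}

This refines Lemma 1 of CCJM, whose proof we follow, by isolating the bias and making the remainder $o(\log n)$ also when $d=1$. The lower bound needs both refinements.

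\begin{lemma}[Factorization]\label{lem:factor}
Under Assumptions \ref{as:dgp}--\ref{as:h}, there are a measurable map $\Phi:\cZ\to L^2(\R^{1+d})$ and vectors $u_z\in L^2(\R^{1+d})$, both depending on $h$, such that
\[
\phi_z(\cdot)=\langle u_z,\Phi(\cdot)\rangle,\qquad \E\Phi(Z_i)=0,\qquad |\Phi|\le1,\qquad \sup_z|u_z|\precsim1 .
\]
\end{lemma}

\subsection{Strong approximation}

The standardized process of CCJM and its bias are
\[
\Sh(z)=\frac{Nh^\vartheta\big(\fh(y|\bx)-\ft(y|\bx)\big)}{\sigma(z)},\qquad \mathsf b(z)=\frac{\beta(z)}{\sigma(z)} .
\]

\begin{theorem}[Strong approximation]\label{thm:upper}
Let Assumptions \ref{as:dgp}--\ref{as:h} hold. On an extension of the probability space there is a continuous centered Gaussian process $\GG$, with the covariance of $W/\sigma$, such that
\[
\sup_z\big|\Sh(z)-\mathsf b(z)-\GG(z)\big|\tc\frac{\log n}{\sqrt N}.
\]
In particular,
\[
\sup_z\big|\Sh(z)-\GG(z)\big|\tc\rSA,\qquad \rSA=\sqrt{nh^{1+d+2p}}+\frac{\log n}{\sqrt{nh^{1+d}}}.
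\]
\end{theorem}

The process $\GG$ has the same law as the one in CCJM. The next theorem shows that neither another coupling nor another Gaussian law does better.

\begin{theorem}[Optimality]\label{thm:lower}
Fix a distribution, a kernel and a bandwidth sequence satisfying Assumptions \ref{as:dgp}--\ref{as:h}. There are $c,C>0$ such that, for all large $n$, every separable Gaussian process $\GG'$ on any extension of the probability space satisfies
\[
\Prob\Big[\sup_z\big|\Sh(z)-\GG'(z)\big|>c\,\frac{\log n}{\sqrt N}\Big]\ge n^{-C}.
\]
Consequently, $\sup_z|\Sh-\GG'|\tc r_n$ implies $N^{-1/2}\log n\precsim r_n$. If $\GG'$ is centered, it also implies $\sup_z|\mathsf b(z)|\precsim r_n$.
\end{theorem}

The best $\tc$ rate is therefore exactly $N^{-1/2}\log n$ among all Gaussian processes, and exactly $\sup_z|\mathsf b(z)|+N^{-1/2}\log n$ among centered ones. A Gaussian approximation with vanishing $\tc$ rate exists if and only if $N/\log^2n\to\infty$. The obstruction is skewness, as in Cram\'er-type expansions. The skewness at a single point can vanish, but we show that it cannot vanish for all linear combinations of three nearby points.

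Theorem \ref{thm:upper} is deduced from Lemmas \ref{lem:lin} and \ref{lem:factor} and the following result.

\begin{theorem}[Dimension-free coupling]\label{thm:coupling}
Let $\xi_1,\dots,\xi_n$ be independent centered random vectors in a real separable Hilbert space, with $|\xi_i|\le1$. Let $S=\sum_i\xi_i$, and let $\cU$ be a nonempty finite subset of the unit ball. On an extension of the probability space there is a centered Gaussian vector $(G(u))_{u\in\cU}$, with the covariance of $(\langle u,S\rangle)_{u\in\cU}$, such that for all $\tau\ge0$
\[
\Prob\Big[\max_{u\in\cU}\big|\langle u,S\rangle-G(u)\big|>C\big(\log(4n|\cU|)+\tau\big)\Big]\le e^{-\tau}.
\]
The constant $C$ is universal.
\end{theorem}

\subsection{Covariance estimation and suprema approximation}

In our notation, the plug-in estimators of CCJM are built from
\[
\widehat\phi_z(a,\bb)=\big(\widehat\psi_y(a)-h^{1+\vartheta}\fh(y|\bb)\big)\widehat w_\bx(\bb),\qquad
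\widehat\sigma^2(z)=\sum_{i=1}^n\widehat\phi_z(Z_i)^2 .
\]
Let $\omega_1,\dots,\omega_n$ be independent standard normal variables, independent of the data, and put
\[
\Th(z)=\frac{\sigma(z)}{\widehat\sigma(z)}\Sh(z),\qquad \Gh(z)=\frac1{\widehat\sigma(z)}\sum_{i=1}^n\omega_i\widehat\phi_z(Z_i).
\]
These are their Studentized process and a realization of their feasible Gaussian process.

\begin{theorem}[Feasible approximation]\label{thm:feasible}
Let Assumptions \ref{as:dgp}--\ref{as:h} hold.
\begin{enumerate}
\item[(i)] Theorem \ref{thm:upper} holds with $\Th$ in place of $\Sh$.
\item[(ii)] On an extension of the probability space there is a copy $\GG^*$ of $\GG$, independent of the data, with $\sup_z|\Gh(z)-\GG^*(z)|\tc N^{-1/2}\log n$.
\item[(iii)] The Kolmogorov distance between the suprema satisfies
\[
\sup_{t\in\R}\Big|\Prob\big[\sup_z|\Th(z)|\le t\big]-\Prob\big[\sup_z|\Gh(z)|\le t\,\big|\,Z_1,\dots,Z_n\big]\Big|
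\tc\sqrt{Nh^{2p}\log n}+\frac{\log^{3/2}n}{\sqrt N}.
\]
\end{enumerate}
\end{theorem}

Theorem 3 of CCJM has $N^{-1/(2+2d)}\log n+N^{-1/4}\log^{5/4}n$ in place of the last term.

\section{Applications}\label{sec:app}

\subsection{Confidence bands}

For $\alpha\in(0,1)$, let $\mathtt{cv}$ be the conditional $(1-\alpha)$-quantile of $\sup_z|\Gh(z)|$ given the data. Let $\mathrm{CB}$ be the band $\fh(y|\bx)\pm\mathtt{cv}\,\widehat\sigma(z)/(Nh^\vartheta)$, $z\in\cZ$.

\begin{corollary}[Coverage error]\label{cor:band}
Under Assumptions \ref{as:dgp}--\ref{as:h},
$\big|\Prob[\ft\in\mathrm{CB}]-(1-\alpha)\big|\precsim\rSA\sqrt{\log n}$.
\end{corollary}

Robust bias correction \cite{CCF} uses the order $p+1$ with a bandwidth $h\asymp n^{-1/(1+d+2p)}$. If Assumption \ref{as:dgp} holds for the order $p+1$ and $h$ is deterministic, Corollary \ref{cor:band} bounds the coverage error by a multiple of $h\sqrt{\log n}+h^p\log^{3/2}n$. The bound in Theorem 4 of CCJM is $(h+h^{(2p-2\vartheta+1)/4}+h^{p/(1+d)})\log^{5/4}n$.

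\subsection{The multivariate empirical distribution function}

\begin{corollary}[Empirical distribution function]\label{cor:edf}
Let $H_n$ be the empirical distribution function of $n\ge2$ independent draws from an arbitrary distribution function $H$ on $\R^k$. On an extension of the probability space there is a centered Gaussian process $\mathbb B$, with covariance $H(s\wedge t)-H(s)H(t)$, such that for all $\tau\ge0$
\[
\Prob\Big[\sup_{t\in\R^k}\big|\sqrt n\,(H_n(t)-H(t))-\mathbb B(t)\big|>C_k\frac{\log^k(n)\,(\log n+\tau)}{\sqrt n}\Big]\le e^{-\tau}.
\]
\end{corollary}

For $k=1$, and for the uniform law with $k=2$, the classical bounds \cite{KMT,Tusnady} are better by one logarithm. For $k\ge3$, the earlier bounds known to us lose a power of $n$; see \cite{Massart,Rio,DMR}. Lower bounds are studied in \cite{Beck,Positivity}.

\section{Conclusion}

The optimal rate of Gaussian strong approximation for the CCJM estimator is $\log(n)/\sqrt{nh^{1+d}}$ in every dimension. Optimality is meant in the $\tc$ sense in which their theorem is stated; Theorem \ref{thm:lower} does not exclude a faster rate that holds only in probability. We do not claim that the coverage bounds, or the power of the logarithm in Corollary \ref{cor:edf}, are sharp. The product form of the kernel, which CCJM also assume, is used in Lemma \ref{lem:factor}.

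\appendix
\section{Appendix}

\subsection{Properties of the equivalent kernel, and proof of Lemma \ref{lem:factor}}\label{app:kernel}

Take $n$ large enough that $n^{-1/2}\le h\le1/2$. We use the abbreviations
\begin{gather*}
\delta=\sqrt{\frac{\log n}{nh^d}}=\sqrt{\frac{h\log n}{N}},\qquad
\bP_j=\bP\Big(\frac{y_j-y}h\Big),\qquad \bQ_i=\bQ\Big(\frac{\bx_i-\bx}h\Big),\\
I_i=\one(|y_i-y|\le h),\qquad I_i'=\one(|\bx_i-\bx|_\infty\le h),\qquad
\ba=\bS_y^{-1}\be_{1+\vartheta},\qquad \bc=\bS_\bx^{-1}\be_0,
\end{gather*}
and define $\widehat\ba,\widehat\bc$ likewise from the sample matrices. Pointwise $\tc$ bounds below have constants that do not depend on $z$ or on the index $i$. Suppose that a random function obeying such a bound, with rate at least $n^{-c}$, is $n^C$-Lipschitz in $z$ outside an event of superpolynomially small probability. Then the bound holds uniformly in $z$, by a union bound over a grid of polynomial size. We call this the \emph{grid argument}.

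The eigenvalues of $\bS_y$ and $\bS_\bx$ are bounded above and away from zero. Indeed, the densities are bounded above and below, the rescaled integration domain contains an orthant of the kernel's support, and $K$ is positive on an open subset of each half-line. Bernstein's inequality and the grid argument give $\sup_z(|\widehat\bS_y-\bS_y|+|\widehat\bS_\bx-\bS_\bx|)\tc\delta$. Since $\delta\to0$,
\begin{equation}\label{eq:basic}
\sup_z\big(|\widehat\ba-\ba|+|\widehat\bc-\bc|\big)\tc\delta .
\end{equation}
Bernstein's inequality also gives, for each $z$,
\begin{equation}\label{eq:counts}
\sum_iI_i'\tc nh^d,\qquad \sum_i(I_i+h)I_i'\tc N .
\end{equation}
Because $K$ is Lipschitz, $\psi_y$, $\lambda_y$, $w_\bx$ and $\phi_z$ are $n^C$-Lipschitz in $z$, uniformly in their arguments. The same is true of $\widehat\psi_y$, $\widehat w_\bx$ and $\widehat\phi_z$ when the sample matrices have uniformly bounded inverses, which fails with superpolynomially small probability.

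By the definitions of the design matrices, for $0\le k\le p$ and every polynomial $\pi$ of degree at most $q$,
\begin{equation}\label{eq:repro}
\frac1{nh}\sum_j\widehat\ba^\top\bP_j\frac{(y_j-y)^k}{k!}=h^k\one(k=1+\vartheta),\qquad
\frac1{nh^d}\sum_i\widehat\bc^\top\bQ_i\,\pi(\bx_i)=\pi(\bx).
\end{equation}
The same identities hold with $\ba,\bc$ and expectations in place of $\widehat\ba,\widehat\bc$ and sample means. The case $k=0$ shows that $\psi_y$ and $\widehat\psi_y$ vanish outside $[y-h,y+h]\cap[0,1]$. Moreover $\psi_y$ is bounded and $C/h$-Lipschitz on $\R$, so $|\lambda_y|\precsim h$.

By Fubini's theorem and \eqref{eq:repro}, $\int\psi_y(a)(a-y)^\vartheta\dd a=\vartheta!\,h^{1+\vartheta}$. Cauchy--Schwarz then gives $\int\psi_y^2\asymp h$, and hence $\Var[\psi_y(y_i)|\bx_i]\asymp h$. Similarly $\E w_\bx(\bx_i)=h^d$ gives $\E w_\bx(\bx_i)^2\asymp h^d$. Therefore $\sigma^2(z)\asymp N$, uniformly in $z$.

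\begin{proof}[Proof of Lemma \ref{lem:factor}]
Let $k_a(s)=h^{-1/2}e^{(s-a)/h}\one(s\le a)$, so that $|k_a|^2=1/2$ in $L^2(\R)$. For a compactly supported Lipschitz function $g$, put $\mathcal Dg=h^{1/2}(g'+g/h)$. Then
\[
\langle\mathcal Dg,k_a\rangle=\int_{-\infty}^a\frac{\mathrm d}{\mathrm ds}\big(g(s)e^{(s-a)/h}\big)\dd s=g(a).
\]
If $g$ is $C/h$-Lipschitz and supported in an interval of length $2h$, then $|\mathcal Dg|\precsim1$. The function $\psi_y$ is of this type. So are the factors in $w_\bx(\bb)=\sum_{\mathbf m}c_{\mathbf m}\prod_{l=1}^dg_{\mathbf m,l}(b_l)$, where $c_{\mathbf m}$ are the entries of $\bc$ and $g_{\mathbf m,l}(x_l+hv)=v^{m_l}K(v)/m_l!$. Set
\begin{align*}
\Phi(a,\bb)&=\Big(k_a-\int_0^1k_{a'}f(a'|\bb)\dd a'\Big)\otimes k_{b_1}\otimes\dots\otimes k_{b_d},\\
u_z&=\sum_{\mathbf m}c_{\mathbf m}\,\mathcal D\psi_y\otimes\mathcal Dg_{\mathbf m,1}\otimes\dots\otimes\mathcal Dg_{\mathbf m,d}.
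\end{align*}
Then $\langle u_z,\Phi\rangle=\phi_z$, $\E[\Phi(Z_i)|\bx_i]=0$, $|\Phi|\le2^{(1-d)/2}$ and $|u_z|\precsim1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:lin}}

The variance was treated above. Fix $z$, and let $\pi$ be the Taylor polynomial of degree $q$ of $\ft(y|\cdot)$ at $\bx$. Define
\begin{align*}
\varepsilon_i(u)&=\one(y_i\le u)-\one(y_i\le y)-F(u|\bx_i)+F(y|\bx_i),\\
r(u,\bb)&=F(u|\bb)-\sum_{k=0}^p\partial_y^kF(y|\bb)\frac{(u-y)^k}{k!}+\big(\ft(y|\bb)-\pi(\bb)\big)\frac{(u-y)^{1+\vartheta}}{(1+\vartheta)!}.
\end{align*}
Then $\E[\varepsilon_i(u)|\bx_i]=0$. For $|u-y|\le h$ and $|\bb-\bx|_\infty\le h$, we have $|\varepsilon_i(u)|\precsim I_i+h$ and, by Assumption \ref{as:dgp}, $|r(u,\bb)|\precsim h^{1+p}$.

The function $u\mapsto\one(y_i\le u)-\varepsilon_i(u)-r(u,\bx_i)$ is a polynomial of degree at most $p$, in which $(u-y)^{1+\vartheta}/(1+\vartheta)!$ has coefficient $\pi(\bx_i)$. So \eqref{eq:repro} gives
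\[
Nh^\vartheta(\fh-\ft)=\widehat\ba^\top(\widehat\bD_\varepsilon+\widehat\bD_r)\widehat\bc,\qquad
W+\beta=\ba^\top(\bD_\varepsilon+\E\bD_r)\bc,
\]
where
\[
\widehat\bD_\varepsilon=\frac1{nh}\sum_{i,j}\bP_j\,\varepsilon_i(y_j)\bQ_i^\top,\qquad
\bD_\varepsilon=\sum_i\int\frac1h\bP\Big(\frac{u-y}h\Big)\varepsilon_i(u)\dd F_y(u)\,\bQ_i^\top,
\]
and $\widehat\bD_r,\bD_r$ are defined with $r(\cdot,\bx_i)$ in place of $\varepsilon_i(\cdot)$. Here $\beta=\ba^\top(\E\bD_r)\bc$, and $|\E\bD_r|\precsim Nh^p\precsim\sqrt{N\log n}$.

Bernstein's inequality gives $|\bD_\varepsilon|\tc\sqrt{N\log n}$ and $|\bD_r-\E\bD_r|\tc Nh^p\delta$. Next, apply it conditionally on $Z_i$ to the sum over $j\ne i$ in $\widehat\bD_r$; the term $j=i$ is of smaller order. For each $i$ with $I_i'=1$, the average $(nh)^{-1}\sum_j\bP_jr(y_j,\bx_i)$ is then within $\tc h^{1+p}\delta$ of the corresponding integral. With \eqref{eq:counts}, this gives $|\widehat\bD_r-\bD_r|\tc Nh^p\delta$.

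Finally, $\widehat\bD_\varepsilon-\bD_\varepsilon=(nh)^{-1}\sum_{i,j}\bU_{ij}$, where
\[
\bU_{ij}=\Big(\bP_j\varepsilon_i(y_j)-\int\bP\Big(\frac{u-y}h\Big)\varepsilon_i(u)\dd F_y(u)\Big)\bQ_i^\top,\qquad
|\bU_{ij}|\precsim(I_j+h)(I_i+h)I_i'.
\]
The diagonal terms sum to $\tc N$ by \eqref{eq:counts}. Off the diagonal, $\E[\bU_{12}|Z_1]=\E[\bU_{12}|Z_2]=0$ and $\E|\bU_{12}|^2\precsim h^{2+d}$, and both conditional second moments are $O(h)$. Lemma \ref{lem:ustat} and $\log n\precsim nh^{1+d}$ give
\[
|\widehat\bD_\varepsilon-\bD_\varepsilon|\tc\frac{N+nh^{1+d/2}\log n+\sqrt{nh}\,\log^{3/2}n+\log^2n}{nh}\precsim h^{d/2}\log n .
\]
By these bounds and \eqref{eq:basic}, the remainder at $z$ is $\tc\delta\sqrt{N\log n}+h^{d/2}\log n\precsim\sqrt h\log n$. The remainder equals $\sum_i\widehat\psi_y(y_i)\widehat w_\bx(\bx_i)-n\E[\psi_y(y_i)w_\bx(\bx_i)]-W(z)$, so the grid argument applies. \qed

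\subsection{A coupling of two Gaussian vectors}

Let $B$ be a positive definite matrix, $J=B^{-1}$, and $R>0$. Let $\Pi$ be the spectral projection of $B$ onto $[R,\infty)$, and $\Pi^\perp=I-\Pi$. For a symmetric matrix $M$ and a vector $u$, define
\[
T(M)=\int_0^\infty Je^{-rJ}\,\Pi M\Pi\,e^{-rJ}\dd r,\qquad \cL_u(M)=J^{1/2}T(M)^\top u .
\]
Both are linear in $M$. Integrating the derivative of $e^{-rJ}\Pi M\Pi e^{-rJ}$ gives $T(M)+T(M)^\top=\Pi M\Pi$.

\begin{lemma}\label{lem:gauss}
\textup{(i)} If $0\preceq M\preceq I$, then $|\cL_u(M)|^2\le\frac14u^\top J\Pi u$. If $M_1,\dots,M_n$ are random, $0\preceq M_i\preceq I$ and $\sum_i\E M_i=\kappa B$, then $\sum_i\E|\cL_u(M_i)|^2\le\frac\kappa4|\Pi u|^2$.

\textup{(ii)} For every $A\succeq0$ there is a centered, jointly Gaussian pair $(V,V')$ with $\Cov V=A$ and $\Cov V'=B$ such that, for all $u$,
\[
\Var[u^\top(V-V')]\le6Q(u),\qquad Q(u)=|\cL_u(A-B)|^2+u^\top\Pi^\perp(A+B)\Pi^\perp u .
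\]
The matrix $\Gamma=\E[V'V^\top]$ is a Borel function of $(A,B,R)$.
\end{lemma}

\begin{proof}
(i) Put $u_r=Je^{-rJ}\Pi u$, so that $\cL_u(M)=\int_0^\infty J^{1/2}e^{-rJ}\Pi Mu_r\dd r$. Apply Cauchy--Schwarz to each coordinate in an eigenbasis of $J$, using $\int_0^\infty je^{-2rj}\dd r=1/2$ for $j>0$. Since $M^2\preceq M$,
\[
|\cL_u(M)|^2\le\frac12\int_0^\infty|Mu_r|^2\dd r\le\frac12\int_0^\infty u_r^\top Mu_r\dd r .
\]
Both claims follow from $\int_0^\infty|u_r|^2\dd r=\frac12u^\top J\Pi u$ and $\int_0^\infty u_r^\top Bu_r\dd r=\frac12|\Pi u|^2$.

(ii) Let $T=T(A-B)=\Pi T\Pi$ and $V'\sim\mathsf N(0,B)$. The vector $X=(\Pi+TJ)V'$ has covariance
\[
\Pi B\Pi+T+T^\top+TJT^\top=\Pi A\Pi+TJT^\top .
\]
So $X$ has the law of $\Pi V+\zeta$, with $V\sim\mathsf N(0,A)$ and $\zeta\sim\mathsf N(0,TJT^\top)$ independent. Given $V'$, draw $(V,\zeta)$ from its conditional law given $\Pi V+\zeta=X$. The three vectors are jointly Gaussian, and
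\[
V-V'=TJV'-\zeta+\Pi^\perp V-\Pi^\perp V' .
\]
In the direction $u$, each of the first two terms has standard deviation $|\cL_u(A-B)|$. The triangle and Cauchy--Schwarz inequalities give the bound. Explicitly, $\Gamma=(B\Pi+T^\top)(\Pi A\Pi+TJT^\top)^+\Pi A$, where $+$ denotes the Moore--Penrose inverse.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coupling}}

All constants in this proof are universal.

\medskip\noindent\textbf{\textit{Step 1: reduction to finite support.}}
Project onto the span of $\cU$, which we identify with $\R^m$. Partition the unit ball into finitely many Borel cells of diameter at most $1/n$. Let $\xi_i'$ be the conditional mean of $\xi_i$ given its cell, and let $S'=\sum_i\xi_i'$. Then $\xi_i'$ is centered, $|\xi_i'|\le1$ and $|S-S'|\le1$. Also $\Cov S=\Cov S'+\Cov(S-S')$, and $\Cov(S-S')\preceq I$. A Gaussian vector coupled with $S'$ can be corrected by adding an independent $\mathsf N(0,\Cov(S-S'))$ vector. This costs at most $\sqrt{2\log(2|\cU|)+2\tau}$ on $\cU$, with probability at least $1-e^{-\tau}$.

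A coupling constructed on another space is transferred to an extension of the original one by sampling from conditional laws. We may therefore assume that each $\xi_i$ has finite support and construct the coupling on any space. Restricting to the range of $B=\Cov S$, we may also assume that $B$ is positive definite. Note that $B\preceq nI$.

\medskip\noindent\textbf{\textit{Step 2: martingale embedding.}}
Let $\mu_i(t)$, $t\ge0$, be independent neutral Wright--Fisher diffusions without mutation \cite[Theorem 8.2.8]{EK}, where $\mu_i$ lives on the probability vectors over the support of $\xi_i$ and starts at the law of $\xi_i$. Thus the coordinates of $\mu_i$ are continuous martingales with
\[
\mathrm d\langle\mu_{i,a},\mu_{i,b}\rangle_t=\mu_{i,a}\big(\one(a=b)-\mu_{i,b}\big)\dd t .
\]
Let $\cF_t$ be the joint filtration. Let $m_i(t)$ and $M_i(t)$ be the mean and covariance matrix of the distribution $\mu_i(t)$. Then $0\preceq M_i(t)\preceq I$, and $m_i$ is a martingale with $m_i(0)=0$ and $\mathrm d\langle m_i\rangle_t=M_i(t)\dd t$. The second moment matrix $M_i+m_im_i^\top$ is linear in $\mu_i$, hence a martingale. So $M_i(t)+\int_0^tM_i(s)\dd s$ is a martingale, and
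\begin{equation}\label{eq:decay}
\E[M_i(t)|\cF_s]=e^{-(t-s)}M_i(s),\qquad s\le t .
\end{equation}
The bounded martingale $\mu_i$ converges. By \eqref{eq:decay} its limit is a point mass, and by the martingale property $m_i(\infty)$ has the law of $\xi_i$. Put
\[
S_t=\sum_im_i(t),\qquad A_t=\sum_iM_i(t),\qquad B_t=\E A_t=e^{-t}B .
\]
Then $S_\infty$ has the law of $S$, and $\mathrm d\langle S\rangle_t=A_t\dd t$.

\medskip\noindent\textbf{\textit{Step 3: a bound for one direction.}}
Fix $|u|\le1$ and $R\ge\max\{1,\log n\}$. Let $\Pi_t$, $\cL_t$ and $Q_t^R(u)$ denote the objects $\Pi$, $\cL_u$ and $Q(u)$ of Lemma \ref{lem:gauss} for $(A_t,B_t,R)$. Both $\Pi_t$ and $\cL_t$ are deterministic. We claim that
\begin{equation}\label{eq:claim}
\Prob\Big[\int_0^\infty Q_t^R(u)\dd t>C_0R\Big]\le2e^{-R}.
\end{equation}
Let $b_l$ be the eigenvalues of $B$, and $u_l$ the coordinates of $u$ in a corresponding eigenbasis. We bound the three parts of $Q_t^R(u)$ in turn.

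First,
\[
\int_0^\infty u^\top\Pi_t^\perp B_t\Pi_t^\perp u\dd t=\sum_lu_l^2\int_0^\infty e^{-t}b_l\one(e^{-t}b_l<R)\dd t\le R .
\]

Second, put $a_i(t)=u^\top\Pi_t^\perp M_i(t)\Pi_t^\perp u\ge0$ and $\eta_i=\int_0^\infty a_i(t)\dd t$. The $\eta_i$ are independent, and $\sum_i\E\eta_i\le R$ by the last display. By \eqref{eq:decay}, $\E[\int_s^\infty a_i(t)\dd t\,|\,\cF_s]\le1$ for all $s$. As in Khasminskii's lemma, successive conditioning gives, for $k\ge1$,
\[
\E\eta_i^k=k!\,\E\int_{t_1<\dots<t_k}a_i(t_1)\cdots a_i(t_k)\dd t_1\cdots\mathrm dt_k\le k!\,\E\eta_i .
\]
Hence $\E e^{\eta_i/2}\le1+\E\eta_i$, and $\Prob[\sum_i\eta_i>4R]\le e^{-R}$.

Third, consider the independent random elements $\zeta_i(t)=\cL_t(M_i(t))$ of $L^2([0,\infty);\R^m)$, whose norm we write $\|\cdot\|$. The remaining part is
\[
\int_0^\infty|\cL_t(A_t-B_t)|^2\dd t=\Big\|\sum_i(\zeta_i-\E\zeta_i)\Big\|^2 .
\]
Since $\Pi_t=0$ for $t>\log n$, Lemma \ref{lem:gauss}(i) gives
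\[
\|\zeta_i\|^2\le\frac14\sum_lu_l^2\int_0^\infty\frac{e^t}{b_l}\one\Big(\frac{e^t}{b_l}\le\frac1R\Big)\dd t\le\frac1{4R},\qquad
\sum_i\E\|\zeta_i\|^2\le\frac{\log n}4 .
\]
For $s\le t$ we have $\sum_i\E M_i(s)=e^{t-s}B_t$, so the same lemma gives $\sum_i\E|\cL_t(M_i(s))|^2\le e^{t-s}/4$. Let $g$ be deterministic with $\|g\|\le1$. By \eqref{eq:decay}, linearity of $\cL_t$, Cauchy--Schwarz and Young's convolution inequality,
\begin{align*}
\sum_i\E\langle g,\zeta_i\rangle^2
&=2\iint_{s<t}e^{-(t-s)}\sum_i\E\big[g(s)^\top\cL_s(M_i(s))\;g(t)^\top\cL_t(M_i(s))\big]\dd s\dd t\\
&\le\frac12\iint_{s<t}e^{-(t-s)/2}|g(s)||g(t)|\dd s\dd t\le1 .
\end{align*}
Lemma \ref{lem:tal} with $\tau=R$ now shows that, with probability at least $1-e^{-R}$,
\[
\Big\|\sum_i(\zeta_i-\E\zeta_i)\Big\|\le C\big(\sqrt{\log n}+\sqrt R+R/\sqrt R\big)\le3C\sqrt R .
\]
This proves \eqref{eq:claim}.

\medskip\noindent\textbf{\textit{Step 4: choice of the threshold.}}
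To cover all $\tau$ with one coupling, we double $R$ whenever the bound in \eqref{eq:claim} is exceeded. Let $R_k=2^k\log(4n|\cU|)$ for $k\ge0$, and
\[
E_k=\Big\{\max_{u\in\cU}\int_0^\infty Q_t^{R_k}(u)\dd t\le C_0R_k\Big\},\qquad
k(t)=\min\Big\{k:\max_{u\in\cU}\int_0^tQ_s^{R_k}(u)\dd s\le C_0R_k\Big\}.
\]
By \eqref{eq:claim}, $\Prob[E_k^c]\le2|\cU|e^{-R_k}$. So $k(t)$ is almost surely finite. It is also adapted, nondecreasing and left-continuous. On $E_k$ we have $k(t)\le k$ for all $t$. For each $j$ and $u\in\cU$, the integral of $Q_t^{R_j}(u)$ over $\{t:k(t)=j\}$ is at most $C_0R_j$. Therefore, on $E_k$,
\begin{equation}\label{eq:qv}
\max_{u\in\cU}\int_0^\infty Q_t^{R_{k(t)}}(u)\dd t\le C_0\sum_{j\le k}R_j\le2C_0R_k .
\end{equation}

\medskip\noindent\textbf{\textit{Step 5: the Gaussian vector.}}
Let $\Gamma_t$ be the matrix of Lemma \ref{lem:gauss}(ii) for $(A_t,B_t,R_{k(t)})$. It is predictable. Being a cross-covariance, it satisfies $\Gamma_tA_t^+A_t=\Gamma_t$ and $\Gamma_tA_t^+\Gamma_t^\top\preceq B_t$. Enlarging the space, write $\mathrm dS_t=A_t^{1/2}\mathrm d\mathsf W_t$ for a standard Brownian motion $\mathsf W$, and take an independent one $\mathsf W'$. Define $G_0=0$ and
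\[
\mathrm dG_t=\Gamma_t(A_t^+)^{1/2}\dd\mathsf W_t+(B_t-\Gamma_tA_t^+\Gamma_t^\top)^{1/2}\dd\mathsf W'_t .
\]
Then $\mathrm d\langle G\rangle_t=B_t\dd t$ is deterministic, so $G_\infty\sim\mathsf N(0,B)$ by L\'evy's characterization. Also $\mathrm d\langle G,S\rangle_t=\Gamma_t\dd t$. Hence the continuous martingale $u^\top(S_t-G_t)$ has quadratic variation
\[
\int_0^\infty u^\top(A_t+B_t-\Gamma_t-\Gamma_t^\top)u\dd t\le6\int_0^\infty Q_t^{R_{k(t)}}(u)\dd t .
\]
By \eqref{eq:qv}, this is at most $12C_0R_k$ on $E_k$. A continuous martingale $X$ starting at zero satisfies $\Prob[|X_\infty|>x,\langle X\rangle_\infty\le v]\le2e^{-x^2/(2v)}$. It follows that
\[
\Prob\Big[\max_{u\in\cU}|u^\top(S_\infty-G_\infty)|>\sqrt{24C_0}\,R_k\Big]\le4|\cU|e^{-R_k}.
\]
Take the least $k$ with $R_k\ge R_0+\tau$. Then $R_k\le2(R_0+\tau)$, and the right side is at most $e^{-\tau}$. Set $G(u)=u^\top G_\infty$. The errors from Step 1 are absorbed by enlarging the constant. \qed

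\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

Let $\cZ_n$ be a grid in $\cZ$ of mesh $n^{-C}$, with $C$ large. By Lemma \ref{lem:factor}, $W(z)=\langle u_z,\sum_i\Phi(Z_i)\rangle$. Theorem \ref{thm:coupling}, applied to a constant multiple of $\{u_z:z\in\cZ_n\}$, gives a Gaussian vector $G$ with the covariance of $W$ on $\cZ_n$ and $\max_{\cZ_n}|W-G|\tc\log n$.

Since $\phi_z$ is polynomially Lipschitz in $z$, so is $W$, both pathwise and in $L^2$. By Lemma \ref{lem:gp}, there is a continuous centered Gaussian process on $\cZ$ with the covariance of $W$. Extend $G$ to such a process by sampling from the conditional law given its values on $\cZ_n$. For $C$ large, the oscillations of $W$ and $G$ over all grid cells are $\tc1$. Thus $\sup_z|W-G|\tc\log n$. Put $\GG=G/\sigma$ and apply Lemma \ref{lem:lin}. \qed

\medskip
The same discretization and a Gaussian union bound give
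\begin{equation}\label{eq:supG}
\E\sup_z|\GG(z)|\precsim\sqrt{\log n},\qquad \sup_z|\GG(z)|\tc\sqrt{\log n}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:lower}}

\noindent\textbf{\textit{Step 1: a skewed linear combination.}}
Let $z^\circ$ be the center of $\cZ$. On $\R^{1+d}$ define $\phi^*(v_0,\bv)=\psi^*(v_0)w^*(\bv)$, where
\[
\psi^*(v_0)=\be_{1+\vartheta}^\top\Big(\int\bp\bP^\top\Big)^{-1}\int_{v_0}^\infty\bP(u)\dd u,\qquad
w^*(\bv)=\be_0^\top\Big(\int\bq\bQ^\top\Big)^{-1}\bQ(\bv).
\]
This function is continuous and compactly supported. It is not zero, because $\int v^\vartheta\psi^*(v)\dd v=\vartheta!$ and $\int w^*=1$. Its Fourier transform $\varphi$ is therefore real analytic and nonzero almost everywhere. The function
\[
(s,s')\mapsto\int\phi^*(v)\phi^*(v-s)\phi^*(v-s')\dd v
\]
has Fourier transform $\varphi(\xi+\xi')\varphi(-\xi)\varphi(-\xi')$, so it is nonzero at some $(s_2,s_3)$. Put $s_1=0$. In the cubic polynomial
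\[
\Lambda(a_1,a_2,a_3)=\int\Big(\sum_{k=1}^3a_k\phi^*(v-s_k)\Big)^3\dd v,
\]
the coefficient of $a_1a_2a_3$ is then nonzero. Fix $a_1,a_2,a_3$ with $\Lambda\ne0$, and set
\[
z_k=z^\circ+hs_k,\qquad \chi=\sum_{k=1}^3a_k\phi_{z_k},\qquad X=\sum_{i=1}^n\chi(Z_i).
\]
By continuity of the densities and $|\lambda_y|\precsim h$, we have $\phi_{z_k}(z^\circ+hv)\to c^\circ\phi^*(v-s_k)$ uniformly on compact sets. Here $c^\circ$ is the reciprocal of the density of $\bx_i$ at the center of $[0,1]^d$. Outside a cube of side $O(h)$ around $z^\circ$, the function $\chi$ is $O(h)$ and is supported on a set of probability $O(h^d)$. Hence
\[
|\chi|\precsim1,\qquad \E\chi(Z_i)=0,\qquad n\E\chi(Z_i)^2\precsim N,\qquad |n\E\chi(Z_i)^3|\asymp N .
\]

\medskip\noindent\textbf{\textit{Step 2: comparison of cumulants.}}
We show that there are $\epsilon,c_1>0$ such that, for large $n$, every normal variable $Y$ (possibly degenerate) satisfies
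\begin{equation}\label{eq:lb}
\Prob[|X-Y|>\epsilon\log n]>n^{-c_1}.
\end{equation}
Let $\kappa_X(t)=\log\E e^{tX}$, and define $\kappa_Y$ likewise. For $|t|\le1$, the second and fourth derivatives of $\kappa_X$ are $O(n\E\chi(Z_i)^2)=O(N)$. So $0\le\kappa_X(t)\precsim Nt^2$ and $\kappa_X'''(t)=n\E\chi(Z_i)^3+O(N|t|)$. Put $\gamma=\sqrt{\log n/N}\to0$ and
\[
\Delta\kappa=\kappa(3\gamma)-3\kappa(2\gamma)+3\kappa(\gamma)-\kappa(0).
\]
Then $\Delta\kappa_Y=0$, since $\kappa_Y$ is quadratic. By the mean value theorem for differences, $|\Delta\kappa_X|\ge c_0\gamma^3N=c_0\gamma\log n$ for some $c_0>0$.

Suppose that \eqref{eq:lb} fails for some $\epsilon\le1$ and $c_1\ge1$. By Bernstein's inequality and $\log n\precsim N$, we get $\Prob[|Y|>C\sqrt{N\log n}]\le2/n$. As $Y$ is normal, this forces $|\E Y|\precsim\sqrt{N\log n}$ and $\Var Y\precsim N$. Thus $|\kappa_X|$ and $|\kappa_Y|$ are at most $C_1\log n$ on $[0,6\gamma]$, where $C_1$ does not depend on $\epsilon$ or $c_1$. For $0\le t\le3\gamma$, Cauchy--Schwarz gives
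\[
e^{\kappa_X(t)}\le e^{t\epsilon\log n}e^{\kappa_Y(t)}+n^{(C_1-c_1)/2},
\]
and the same holds with $X$ and $Y$ exchanged. With $c_1=3C_1+2$, we obtain $|\kappa_X(t)-\kappa_Y(t)|\le t\epsilon\log n+1/n$. Hence
\[
c_0\gamma\log n\le|\Delta\kappa_X-\Delta\kappa_Y|\le12\epsilon\gamma\log n+7/n .
\]
Since $\gamma\log n\ge n^{-1/2}$, this is impossible for $\epsilon=\min\{1,c_0/24\}$ and large $n$. This proves \eqref{eq:lb}.

\medskip\noindent\textbf{\textit{Step 3: conclusion.}}
Given $\GG'$, the variable $Y=\sum_ka_k(\sigma(z_k)\GG'(z_k)-\beta(z_k))$ is normal. By Lemma \ref{lem:lin} and $h\to0$,
\[
|X-Y|\le C\sqrt N\sup_z|\Sh-\GG'|+\tfrac12\epsilon\log n
\]
outside an event of probability $O(n^{-c_1-1})$. With \eqref{eq:lb}, this proves the first assertion, and the second follows from the definition of $\tc$.

Now let $\GG'$ be centered, with $\sup_z|\Sh-\GG'|\tc r_n$. Theorem \ref{thm:upper} and the second assertion give $\sup_z|\GG+\mathsf b-\GG'|\tc r_n$. For each $z$ and each sign,
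\[
\tfrac12\le\Prob[\pm\GG'(z)\le0]\le\Prob[\pm\GG(z)\le Cr_n\mp\mathsf b(z)]+O(1/n).
\]
As $\GG(z)$ is standard normal, $|\mathsf b(z)|\precsim r_n+1/n\precsim r_n$ uniformly in $z$. \qed

\subsection{Proof of Theorem \ref{thm:feasible}}

\noindent\textbf{\textit{Part (i).}}
Lemma \ref{lem:lin}, Bernstein's inequality and the grid argument give
\[
\sup_z|\Sh|\tc\sqrt{\log n},\qquad \sup_zh^\vartheta|\fh-\ft|\tc\sqrt{\log n/N}.
\]
Taylor's theorem and \eqref{eq:repro} give $|\lambda_y(\bb)-h^{1+\vartheta}\ft(y|\bb)|\precsim h^{1+p}$. Since $h^p\precsim\sqrt{\log n/N}$, it follows that
\[
\sup_{y,\bb}\big|h^{1+\vartheta}\fh(y|\bb)-\lambda_y(\bb)\big|\tc\sqrt h\,\delta .
\]
By \eqref{eq:basic} and Bernstein's inequality conditionally on $Z_i$, we have $|\widehat\psi_y(y_i)-\psi_y(y_i)|\tc\delta I_i$ and $|\widehat w_\bx(\bx_i)-w_\bx(\bx_i)|\tc\delta I_i'$. Therefore $|\widehat\phi_z(Z_i)-\phi_z(Z_i)|\tc\delta(I_i+\sqrt h)I_i'$. By \eqref{eq:counts} and the grid argument,
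\begin{equation}\label{eq:phihat}
\sup_z\sum_i\big(\widehat\phi_z(Z_i)-\phi_z(Z_i)\big)^2\tc\delta^2N=h\log n .
\end{equation}
Bernstein's inequality and the grid argument also give $\sup_z|\sum_i\phi_z(Z_i)^2-\sigma^2(z)|\tc\sqrt{N\log n}$. Thus $\sup_z|\widehat\sigma-\sigma|\tc\sqrt{\log n}$, and
\begin{equation}\label{eq:ratio}
\sup_z|\sigma/\widehat\sigma-1|\tc\sqrt{\log n/N}.
\end{equation}
Hence $\sup_z|\Th-\Sh|\tc N^{-1/2}\log n$, which proves (i).

\medskip\noindent\textbf{\textit{Part (ii).}}
Let $\cZ_n$ be a grid as in Appendix \ref{app:upper}, and let $\xi_i$ be the projection of $\Phi(Z_i)$ onto the span of $\{u_z:z\in\cZ_n\}$. Put $A=\sum_i\xi_i\xi_i^\top$ and $B=\E A$, and restrict to the range of $B$. Given the data, $V=\sum_i\omega_i\xi_i$ is $\mathsf N(0,A)$. Apply Lemma \ref{lem:gauss}(ii) conditionally on the data, with $R=\log n$. The resulting $V'$ has conditional law $\mathsf N(0,B)$, so it is independent of the data.

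Fix $|u|\le1$. Lemma \ref{lem:gauss}(i) gives $|\cL_u(\xi_i\xi_i^\top)|^2\le1/(4R)$ and $\sum_i\E|\cL_u(\xi_i\xi_i^\top)|^2\le1/4$. So $|\cL_u(A-B)|\tc\sqrt{\log n}$ by Lemma \ref{lem:tal}. Further, $u^\top\Pi^\perp A\Pi^\perp u$ is a sum of independent variables in $[0,1]$, with mean $u^\top\Pi^\perp B\Pi^\perp u\le R$. Hence $Q(u)\tc\log n$, and a union bound gives $\max_{\cZ_n}Q(u_z)\tc\log n$. A conditional Gaussian union bound, together with \eqref{eq:phihat}, now yields
\[
\max_{z\in\cZ_n}\Big|\sum_i\omega_i\widehat\phi_z(Z_i)-u_z^\top V'\Big|\tc\log n .
\]
Using fresh randomness, extend $(u_z^\top V')_{z\in\cZ_n}$ to a copy $G^*$ of $G$. It is still independent of the data. The oscillations over grid cells are $\tc1$ as before, because $\widehat\phi_z$ is polynomially Lipschitz and $\sum_i|\omega_i|\tc n$. So $\sup_z|\sum_i\omega_i\widehat\phi_z(Z_i)-G^*(z)|\tc\log n$. Put $\GG^*=G^*/\sigma$ and use \eqref{eq:supG} and \eqref{eq:ratio}.

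\medskip\noindent\textbf{\textit{Part (iii).}}
Let $\Psi$ be the distribution function of $\sup_z|\GG(z)|$. By Lemma \ref{lem:gp} and \eqref{eq:supG}, $\Psi$ is $C\sqrt{\log n}$-Lipschitz. Part (i) then shows that the distribution function of $\sup_z|\Th|$ is uniformly within $O(\rSA\sqrt{\log n})$ of $\Psi$.

Fix $c_1>0$. By (ii) and Markov's inequality, there is a $c_2$ such that
\[
\Prob\Big[\sup_z|\Gh-\GG^*|>c_2N^{-1/2}\log n\,\Big|\,Z_1,\dots,Z_n\Big]\le1/n
\]
outside an event of probability $O(n^{-c_1})$. Since $\GG^*$ is independent of the data, outside that event the conditional distribution function of $\sup_z|\Gh|$ is uniformly within $O(N^{-1/2}\log^{3/2}n)$ of $\Psi$. \qed

\subsection{Proofs of Corollaries \ref{cor:band} and \ref{cor:edf}}

\begin{proof}[Proof of Corollary \ref{cor:band}]
The band covers $\ft$ exactly when $\sup_z|\Th|\le\mathtt{cv}$. Let $\eta=C\rSA\sqrt{\log n}$ with $C$ large. By the preceding proof and continuity of $\Psi$, we have $|\Psi(\mathtt{cv})-(1-\alpha)|\le\eta$ with probability $1-O(1/n)$. Also, the law of $\Psi(\sup_z|\Th|)$ is within $\eta$ of the uniform law in Kolmogorov distance. The coverage error is therefore at most $2\eta+O(1/n)$.
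\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:edf}]
By the coordinatewise quantile transformation, we may assume that the marginals are uniform on $(0,1]$. Let $j=\lceil\log_2n\rceil$. Index an orthonormal basis by the products of $k$ half-open dyadic subintervals of $(0,1]$ of length at least $2^{-j}$. Map each point to the indicator vector of the products that contain it; this vector has squared norm $(j+1)^k$. A box $(0,t]$ with $t\in2^{-j}\mathbb Z^k\cap[0,1]^k$ is a disjoint union of at most $(j+1)^k$ such products. Its indicator is therefore the inner product of that map with a vector of squared norm at most $(j+1)^k$. After centering and rescaling, Theorem \ref{thm:coupling} couples $n(H_n-H)$ with $\sqrt n\,\mathbb B$ on this grid. The error is at most $C_k(j+1)^k(\log n+\tau)$ with probability at least $1-e^{-\tau}$.

Extend $\mathbb B$ to $[0,1]^k$ by conditional sampling. Over a grid cell, $nH$ varies by at most $k$, and $nH_n$ varies by at most the number of observations in $k$ coordinate slabs of width $2^{-j}$. Each of the $k2^j$ slab counts is binomial with mean at most one. So all of them are at most $C_k(\log n+\tau)$ with probability at least $1-e^{-\tau}$. The increments of $\sqrt n\,\mathbb B$ have variance at most $n|t-t'|_1$, so Lemma \ref{lem:gp} bounds its oscillations by $C_k\sqrt{\log n+\tau}$ with the same probability. Replace $\tau$ by $\tau+\log3$ to conclude.
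\end{proof}

\subsection{Technical lemmas}

We use the following published results.

\begin{lemma}[Talagrand's inequality; {\cite[Theorem 1.1]{KR}}]\label{lem:tal}
Let $Y_i$ be finitely many independent centered vectors in a separable Hilbert space. Suppose that $|Y_i|\le b$, and that $\sum_i\E\langle g,Y_i\rangle^2\le v$ for all $|g|\le1$. Then, for a universal $C$ and all $\tau>0$, with probability at least $1-e^{-\tau}$,
\[
\Big|\sum_iY_i\Big|\le C\Big(\Big(\sum_i\E|Y_i|^2\Big)^{1/2}+\sqrt{v\tau}+b\tau\Big).
\]
\end{lemma}

\begin{lemma}[{\cite[(3.5)]{GLZ}, with decoupling from \cite{dlPMS}}]\label{lem:ustat}
Let $Z_i$ be i.i.d., and let $U_{ij}=U(Z_i,Z_j)$ be real with $\E[U_{12}|Z_1]=\E[U_{12}|Z_2]=0$. Suppose that $|U|\le b$, and that $\E[U_{12}^2|Z_l]\le v$ for $l=1,2$. Then, for a universal $C$ and all $\tau>0$, with probability at least $1-Ce^{-\tau}$,
\[
\Big|\sum_{i\ne j}U_{ij}\Big|\le C\Big(n(\E U_{12}^2)^{1/2}\tau+\sqrt{nv}\,\tau^{3/2}+b\tau^2\Big).
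\]
\end{lemma}

\begin{lemma}[Gaussian processes]\label{lem:gp}
Let $G$ be a centered Gaussian process on $[0,1]^k$.

\textup{(i)} \textup{(Dudley's and Borell's inequalities; \cite[Chapter 2]{GN}.)} Suppose that $\E|G(z)-G(z')|^2\le L^2|z-z'|^{2a}$ for some $a\in(0,1]$. Then $G$ has a continuous version. With probability at least $1-e^{-\tau}$, its oscillation over every cell of a grid of mesh $\eta\le1$ is at most $C_{k,a}L\eta^a\sqrt{\log(2/\eta)+\tau}$.

\textup{(ii)} \textup{(\cite[Corollary 2.1]{CCK}.)} If $G$ is continuous with unit variance, then for all $t\in\R$ and $\epsilon>0$,
\[
\Prob\big[\,\big|\sup|G|-t\big|\le\epsilon\big]\le4\epsilon\,(\E\sup|G|+1).
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{Beck} Beck, J. (1985). Lower bounds on the approximation of the multivariate empirical process. \emph{Z. Wahrsch. Verw. Gebiete} 70, 289--306.

\bibitem{CCF} Calonico, S., Cattaneo, M.D. and Farrell, M.H. (2018). On the effect of bias estimation on coverage accuracy in nonparametric inference. \emph{J. Amer. Statist. Assoc.} 113, 767--779.

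\bibitem{CCJM} Cattaneo, M.D., Chandak, R., Jansson, M. and Ma, X. (2024). Boundary adaptive local polynomial conditional density estimators. \emph{Bernoulli} 30. arXiv:2204.10359.

\bibitem{CMU} Cattaneo, M.D., Masini, R.P. and Underwood, W.G. (2026). Higher-order Yurinskii coupling. arXiv:2611.41795.

\bibitem{CY} Cattaneo, M.D. and Yu, R.R. (2025). Strong approximations for empirical processes indexed by Lipschitz functions. \emph{Ann. Statist.} 53. arXiv:2406.04191.

\bibitem{CCK} Chernozhukov, V., Chetverikov, D. and Kato, K. (2014). Anti-concentration and honest, adaptive confidence bands. \emph{Ann. Statist.} 42, 1787--1818.

\bibitem{CCKK} Chernozhukov, V., Chetverikov, D., Kato, K. and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem{DMR} Dedecker, J., Merlev\`ede, F. and Rio, E. (2014). Strong approximation of the empirical distribution function for absolutely regular sequences in $\R^d$. \emph{Electron. J. Probab.} 19.

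\bibitem{dlPMS} de la Pe\~na, V.H. and Montgomery-Smith, S.J. (1995). Decoupling inequalities for the tail probabilities of multivariate $U$-statistics. \emph{Ann. Probab.} 23, 806--816.

\bibitem{EMZ} Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2494--2524.

\bibitem{EK} Ethier, S.N. and Kurtz, T.G. (1986). \emph{Markov Processes: Characterization and Convergence}. Wiley.

\bibitem{GLZ} Gin\'e, E., Lata{\l}a, R. and Zinn, J. (2000). Exponential and moment inequalities for $U$-statistics. In \emph{High Dimensional Probability II}, 13--38. Birkh\"auser.

\bibitem{GN} Gin\'e, E. and Nickl, R. (2016). \emph{Mathematical Foundations of Infinite-Dimensional Statistical Models}. Cambridge University Press.

\bibitem{KR} Klein, T. and Rio, E. (2005). Concentration around the mean for maxima of empirical processes. \emph{Ann. Probab.} 33, 1060--1077.

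\bibitem{KMT} Koml\'os, J., Major, P. and Tusn\'ady, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32, 111--131.

\bibitem{LM} Lopes, M.E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

\bibitem{Massart} Massart, P. (1989). Strong approximation for multivariate empirical and related processes, via KMT constructions. \emph{Ann. Probab.} 17, 266--291.

\bibitem{MNT} Matou\v{s}ek, J., Nikolov, A. and Talwar, K. (2020). Factorization norms and hereditary discrepancy. \emph{Int. Math. Res. Not.} 2020, 751--780.

\bibitem{Positivity} The positivity barrier in empirical-to-Gaussian approximation (2026). Preprint, arXiv:2612.19842.

\bibitem{Rio} Rio, E. (1994). Local invariance principles and their application to density estimation. \emph{Probab. Theory Related Fields} 98, 21--45.

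\bibitem{Ruan} Ruan, Y. (2026). Simultaneous coordinate-wise Wasserstein central limit theorem in high dimensions. arXiv:2611.33258.

\bibitem{Tusnady} Tusn\'ady, G. (1977). A remark on the approximation of the sample DF in the multidimensional case. \emph{Period. Math. Hungar.} 8, 53--55.

\end{thebibliography}

\end{document}
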